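\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bs}{\mathbf{s}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}
\newtheorem{prp}{Proposition}

\begin{document}

\title{Splitting the stable tree at heights:\\
the dislocation measure from the branching property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cutting the stable tree at increasing heights produces a self-similar
fragmentation, whose dislocation measure was computed by Miermont. We give a
short proof of his theorem, including the self-similarity, the absence of
erosion and the value of the constant. The branching property at a fixed level
forces the splitting rates to have a product form, and their consistency under
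sampling then determines them. We use neither the marginals of the tree, nor
the exploration process, nor the jumps of the underlying L\'evy process.
\end{abstract}

\noindent{\bf A.M.S. Classification.} 60J25, 60G52, 60J80.

\section{Introduction}

Continuum random trees are a major source of explicit fragmentation processes:
one cuts the tree progressively and records the masses of the pieces. The
first examples came from the Brownian tree \cite{AP,Ber02}. Miermont \cite{Mie}
then considered the stable trees of Duquesne and Le Gall \cite{DLG02}, cut at
increasing heights. He proved that this gives a self-similar fragmentation in
the sense of Bertoin, and he found its characteristics. The purpose of this note
is to deduce his theorem directly from the branching property, which says that
the subtrees above a fixed level form a Poisson cloud.

We first fix the notation needed for the statements. Let $S$ be the set of
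nonincreasing sequences $\bs=(s_1,s_2,\ldots)$ of nonnegative numbers with sum
at most $1$. A ranked self-similar fragmentation with index $\beta$ is an
$S$-valued Markov process, started from $(1,0,\ldots)$ and continuous in
probability, in which fragments evolve independently, and a fragment of mass
$x$ behaves as a copy of the whole process with masses multiplied by $x$ and
speed multiplied by $x^\beta$. Its law is determined by $\beta$, an erosion
coefficient $c\geq0$ and a dislocation measure $\nu$. The latter is a measure
on $S\setminus\{(1,0,\ldots)\}$ that integrates $1-s_1$. The definitions of $c$
and $\nu$ are recalled in Sect.~\ref{sec:frag}.

From now on,
\[
\alpha\in(1,2),\qquad \beta=\frac1\alpha-1,\qquad
c_\alpha=\frac{1}{\alpha\Gamma(1-1/\alpha)}.
\]
Let $(H_s,0\leq s\leq1)$ be the height process of the stable tree with index
$\alpha$ and unit mass. For $t\geq 0$, write $F^-(t)$ for the ranked lengths of
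the components of the open set $I(t)=\{s:H_s>t\}$.

\begin{prp}[Miermont]\label{P1}
$F^-$ is a ranked self-similar fragmentation, and its index is $\beta$.
\end{prp}

Let $T$ be a subordinator with $E[e^{-\lambda T_x}]=\exp(-x\lambda^{1/\alpha})$,
and let $\Delta T_{[0,x]}$ be the ranked sequence of its jumps on $[0,x]$. Define
a measure $\nu_\alpha$ on $S$ by
\[
\nu_\alpha(G)=E\left[T_1\,G\left(\Delta T_{[0,1]}/T_1\right)\right].
\]

\begin{thm}[Miermont]\label{T1}
$F^-$ has erosion coefficient $0$ and dislocation measure $D_\alpha\nu_\alpha$,
where
\[
D_\alpha=\frac{\alpha(\alpha-1)\Gamma(1-1/\alpha)}{\Gamma(2-\alpha)} .
\]
\end{thm}

Let us comment on the earlier proofs. In \cite{Mie}, the law of the first split
of $n$ uniform leaves is obtained by summing, over plane trees, the explicit
marginals of \cite[Theorem 3.3.3]{DLG02}. It is compared with an analytic
continuation of the Poisson--Dirichlet sampling formula. Two further
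computations, based on the law of the height of a uniform leaf, give the erosion
and the constant. Delmas \cite{Del} extended the result to L\'evy trees without
Brownian part. He works with the measure-valued exploration process and its
dual, locates the dislocations at the jumps of the L\'evy process, and relies on
\cite{AD} for the explicit form in the stable case. The measure $\nu_\alpha$
also arises from conditioned Galton--Watson trees through local limit theorems
\cite{HM}.

The proof below needs no information on the branch points of the tree. We
weight the excursion measure by $e^{-\zeta}$, where $\zeta$ is the total mass.
Distinct subtrees above a level then contribute separate factors to first
moments. This single identity, formula (\ref{key}), gives the total rate at which
$n$ leaves split. It also shows that the rate of a split into blocks of sizes
$n_1,\ldots,n_k$ is proportional to
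\[
\frac{w_k}{\Gamma(n-1)}\prod_{r=1}^k\Gamma(n_r-1/\alpha)
\]
for some sequence $(w_k)$, which we do not need to compute from the tree.
Adding one more leaf gives a first-order recursion for this sequence, and the
theorem follows.

Several ingredients are borrowed. The idea of looking at the first split of
$n$ leaves is Miermont's, and our proof of Proposition~\ref{P1} is essentially
his. Exponential weighting of the mass is a standard device
\cite{DLG02,Del}. The recursion is the argument by which Gnedin and Pitman
\cite{GP} and McCullagh, Pitman and Winkel \cite[Theorem 8]{MPW} classify
consistent partitions and splitting rules of product, or Gibbs, form. The final
integration against $\nu_\alpha$ is a Poisson computation in the style of
\cite{Pit}. The step that we have not found elsewhere is the direct derivation
of the product form and its normalization, in Lemmas~\ref{L:rates}
and~\ref{L:product}. It is in the spirit of Weill's theorem \cite{Wei} that the
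branching property characterizes L\'evy trees, but does not use that theorem.

Sect.~\ref{sec:prelim} lists the standard facts on which we rely.
Sect.~\ref{sec:study} contains the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Excursions and the stable subordinator}

Let $X$ be the L\'evy process without negative jumps such that
$E[e^{-\lambda X_s}]=e^{s\lambda^\alpha}$. Let $N$ be the It\^o measure of its
excursions above the infimum, the local time being minus the infimum. The
duration $\zeta$ of the excursion satisfies
\[
N(\zeta\in\dd v)=c_\alpha v^{-1-1/\alpha}\,\dd v ,
\]
and this is the L\'evy measure of $T$ \cite[Chapter VII]{Ber96}. The process $X$
will play no further role. Put $a_p=N(\zeta^pe^{-\zeta})$. Then
$a_p=c_\alpha\Gamma(p-1/\alpha)$ for $p>1/\alpha$, and in particular, for
integers $m\geq1$ and $n\geq2$,
\begin{equation}\label{ap}
a_1=\frac1\alpha,\qquad a_{m+1}=\Big(m-\frac1\alpha\Big)a_m,\qquad
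a_{n+\beta}=c_\alpha\Gamma(n-1),\qquad a_{1+\beta}=\infty .
\end{equation}

Let $(\omega_j)$ be the atoms of a Poisson measure with intensity $xN$, and let
$\Sigma=\sum_j\zeta(\omega_j)$. The ranked durations $\zeta(\omega_j)$ are
distributed as $\Delta T_{[0,x]}$. For nonnegative functionals $G_1,\ldots,G_k$,
the multivariate Mecke formula \cite[Theorem 4.4]{LP} gives
\begin{equation}\label{mecke}
E\Big[e^{-\Sigma}\sum_{j_1,\ldots,j_k}^{\neq}\ \prod_{r=1}^kG_r(\omega_{j_r})\Big]
=x^k\,E[e^{-\Sigma}]\prod_{r=1}^kN(e^{-\zeta}G_r),
\end{equation}
where the sign $\neq$ means that the indices are distinct.

\subsection{The stable tree}

Under $N$, the height process $(H_s,0\leq s\leq\zeta)$ is continuous, vanishes at
$0$ and $\zeta$, and is positive in between. We regard $N$ as a measure on such
paths. For $t>0$, let $(H^{t,j})_j$ be the excursions of $H$ above level $t$,
shifted so as to start from the origin. Let $Z^t$ be the time spent by $H$ in
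$[0,t]$, so that $\zeta=Z^t+\sum_j\zeta(H^{t,j})$. We use three properties.

\begin{description}
\item[(H1) Scaling.] Under $N$, the rescaled path
$\widehat H=(\zeta^\beta H_{\zeta s},0\leq s\leq1)$ has a conditional law given
$\zeta$ that does not depend on $\zeta$. This law is denoted by $N^{(1)}$, and it
defines the stable tree with unit mass \cite[Section 3.3]{DLG02}.

\item[(H2) Local times.] The total local times $(L^t,t>0)$ of $H$ satisfy
$\int_0^\infty L^t\,\dd t=\zeta$, $N$-a.e. For each $t$, $L^t=0$ a.e.\ on
$\{\sup H\leq t\}$ \cite[Section 1.3]{DLG02}.

\item[(H3) Branching property.] Under $N(\,\cdot\mid\sup H>t)$ and given
$(Z^t,L^t)$, the $H^{t,j}$ are the atoms of a Poisson measure with intensity
$L^tN$. See \cite[Proposition 1.3.1]{DLG02} and \cite[Corollary 3.2]{DLG05},
where the conditioning is on the whole path below level $t$.
\end{description}

Set $b_k(t)=N(e^{-\zeta}(L^t)^k)$. Applying (\ref{mecke}) conditionally on
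$(Z^t,L^t)$, multiplying by $e^{-Z^t}$ and integrating, we get the formula on
which the proof rests:
\begin{equation}\label{key}
N\Big(e^{-\zeta}\sum_{j_1,\ldots,j_k}^{\neq}\ \prod_{r=1}^kG_r(H^{t,j_r})\Big)
=b_k(t)\prod_{r=1}^kN(e^{-\zeta}G_r).
\end{equation}
All we need to know about the $b_k$ is that $\int_0^\infty b_1(t)\,\dd t=a_1$,
which follows from (H2).

Say that a nonnegative functional $G$ has \emph{degree} $n$ if
$G(H)=\zeta^nG(\widehat H)$. In that case (H1) gives
\begin{equation}\label{degree}
N(e^{-\zeta}G)=a_n\,N^{(1)}(G).
\end{equation}

\subsection{Facts about self-similar fragmentations}\label{sec:frag}

Let $(\Pi(t),t\geq0)$ be an exchangeable process with values in the partitions
of $\N$, started from $\{\N\}$, right-continuous and continuous in probability,
whose blocks have right-continuous asymptotic frequencies. It is a self-similar
fragmentation with index $\beta$ if, given the past at time $t$, the blocks of
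$\Pi(t)$ evolve independently, a block of frequency $\ell>0$ following a copy of
$\Pi$ run at speed $\ell^\beta$. Blocks of frequency $0$ are singletons. The
ranked frequencies then form a ranked self-similar fragmentation with the same
characteristics $(\beta,c,\nu)$ \cite{Ber02,Bes}.

Write $\Pi_n$ for the restriction of $\Pi$ to $[n]=\{1,\ldots,n\}$, and
$\ell_i(t)$ for the frequency of the block of $\Pi(t)$ containing $i$. The
characteristics are defined through the following results of Bertoin
\cite{Ber01,Ber02}; see also \cite[Chapter 3]{Ber06}.

\begin{description}
\item[(F1) Time change.] There is a fragmentation $\Pi^0$ with index $0$ such
that, as long as $\ell_i(t)>0$, the block of $i$ in $\Pi(t)$ is the block of $i$
in $\Pi^0$ at time $\int_0^t\ell_i(u)^\beta\,\dd u$.

\item[(F2) Tagged fragment.] The final value
$\int_0^\infty\ell_1(u)^\beta\ind_{\{\ell_1(u)>0\}}\,\dd u$ of the clock of $1$
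is the time at which the block of $1$ in $\Pi^0$ gets frequency $0$. This is the
lifetime of a possibly killed subordinator, so it is either exponentially
distributed or a.s.\ infinite.

\item[(F3) Splitting rates.] Each $\Pi^0_n$ is a Markov chain. There is a
measure $\kappa$ on the partitions of $\N$ other than $\{\N\}$ such that the jump
rate of $\Pi_n^0$ from $\{[n]\}$ to $\pi\neq\{[n]\}$ is the $\kappa$-measure of
the set of partitions whose restriction to $[n]$ is $\pi$. We denote this rate by
$\kappa(\pi)$. The erosion coefficient and the dislocation measure are the unique
pair $(c,\nu)$ such that
\[
\kappa=c\sum_{i\geq1}\delta_{\{\{i\},\N\setminus\{i\}\}}
+\int_S\nu(\dd\bs)\,\kappa_{\bs},
\]
where $\kappa_{\bs}$ is the law of Kingman's paintbox with frequencies $\bs$.
\end{description}

From now on, $\pi$ denotes a partition of $[n]$ into $k\geq2$ blocks of sizes
$n_1,\ldots,n_k$. For a summable sequence $\mathbf y$ of nonnegative numbers, put
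\[
p_\pi(\mathbf y)=\sum_{j_1,\ldots,j_k}^{\neq}\ \prod_{r=1}^ky_{j_r}^{n_r}.
\]
When $\sum_is_i=1$, we have $\kappa_{\bs}(\pi)=p_\pi(\bs)$.

\section{Study of $F^-$}\label{sec:study}

Under the probability $P$, let $H$ have law $N^{(1)}$ and let $U_1,U_2,\ldots$ be
independent uniform variables on $(0,1)$, independent of $H$. Two distinct
integers $i,j$ are in the same block of $\Pi(t)$ when $U_i$ and $U_j$ are in the
same component of $I(t)$. By the Glivenko--Cantelli theorem, a.s.\ for all $i$
and $t$, the frequency $\ell_i(t)$ is the length of the component containing
$U_i$, or $0$ if $H_{U_i}\leq t$. The ranked frequencies of $\Pi(t)$ are $F^-(t)$.

We check that $\Pi$ is a self-similar fragmentation, express its splitting rates
in terms of $H$, and then compute them. The following consequence of the
continuity of $H$ will be used several times.
\begin{quote}
(R) If $H_u>t$, then as $t'\downarrow t$ the component of $\{H>t'\}$ containing
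$u$ increases to the component of $\{H>t\}$ containing $u$.
\end{quote}
In particular, $\Pi$ and the $\ell_i$ are right-continuous.

\subsection{Self-similarity}

If the points of a block $B$ of $\Pi_n(t)$ lie in a component $(g,g+\ell)$ of
$I(t)$, define the rescaled marked excursion
\[
\Theta_B(t)=\Big(\big(\ell^\beta(H_{g+\ell s}-t)\big)_{0\leq s\leq1},\
\big((U_i-g)/\ell\big)_{i\in B}\Big).
\]

\begin{lmm}\label{L:branch}
Let $t\geq0$ and $n\geq1$. Given $\Pi_n(t)$ and $\ell_1(t),\ldots,\ell_n(t)$, the
$\Theta_B(t)$ are independent, and $\Theta_B(t)$ is distributed as
$(H,(U_i)_{i\in B})$.
\end{lmm}

\begin{proof}
Work first under $N(\,\cdot\mid\sup H>1)$. By (H1) and (H3), given $Z^1$ and the
ranked durations of the excursions above level $1$, these excursions, rescaled
to unit duration, are independent with law $N^{(1)}$. Since $\zeta$ is a function
of the conditioning variables, we may further condition on $\zeta=v$, for almost
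every $v$. Passing from $H$ to $\widehat H$ turns level $1$ into level $v^\beta$.
Hence, for almost every $t>0$, under $P$ and given $F^-(t)$, the rescaled
excursions above $t$ are independent with law $N^{(1)}$. Given $H$, each $U_i$
falls in the $j$-th component with probability $F_j^-(t)$, and is then uniform in
it. This proves the lemma for almost every $t$.

For arbitrary $t\geq0$, let $t'\downarrow t$ along levels at which the lemma
holds. By (R), $\Pi_n(t')$ and $\{i\leq n:\ell_i(t')>0\}$ are eventually equal to
their values at $t$, while $\ell_i(t')\to\ell_i(t)$ and
$\Theta_B(t')\to\Theta_B(t)$, the paths converging uniformly. The assertion,
written with bounded continuous test functions, passes to the limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Letting $n\to\infty$, we obtain Lemma~\ref{L:branch} for the blocks of $\Pi(t)$,
conditionally on $\Pi(t)$. Applying this again inside each $\Theta_B$ shows, by
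induction, that we may also condition on the values of $\Pi$ at finitely many
earlier times. On a block $B$ of frequency $\ell>0$, the process $\Pi(t+\cdot)$
is the partition process built from $\Theta_B(t)$, run at speed $\ell^\beta$.
This is the fragmentation property.

Exchangeability is clear, and $\Pi(0)=\{\N\}$ because $H>0$ on $(0,1)$. It remains
to exclude fixed discontinuities. Let $\phi$ be the distribution function of the
time at which $1$ and $2$ separate, so that $\phi(0+)=0$. Until that time, their
block has frequency at least $|U_1-U_2|$. As $\beta<0$, the probability that they
separate during $(t-\eps,t]$ is at most $E[\phi(\eps|U_1-U_2|^\beta)]$, which
tends to $0$ with $\eps$. Thus $\Pi$ is a self-similar fragmentation with index
$\beta$, and so is $F^-$.
\end{proof}

\subsection{The first split of $n$ leaves}

For $u=(u_1,\ldots,u_n)$, let $m(u)$ be the minimum of $H$ on
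$[\min_iu_i,\max_iu_i]$. The points $u_i$ lie in a single component of $\{H>t\}$
exactly when $t<m(u)$. For $n\geq1$, set
\[
\tau_n=m(U_1,\ldots,U_n),\qquad\sigma_n=\int_0^{\tau_n}\ell_1(t)^\beta\,\dd t .
\]
Thus $\tau_1=H_{U_1}$, and for $n\geq2$, $\tau_n$ is the first time at which $[n]$
is split.

\begin{lmm}\label{L:rates}
Let $n\geq2$. Almost surely, $H_{U_i}>\tau_n$ for all $i\leq n$. Moreover,
\begin{equation}\label{rate}
\kappa(\pi)=\frac{\alpha\,a_n}{c_\alpha\Gamma(n-1)}\,P(\Pi_n(\tau_n)=\pi).
\end{equation}
\end{lmm}

\begin{proof}
For every $n\geq1$, integrating over $U_1,\ldots,U_n$ gives
$E[\sigma_n\mid H]=A_n(H)$, where
\[
A_n(H)=\int_0^\infty\sum_j\zeta(H^{t,j})^{n+\beta}\,\dd t .
\]
Durations scale as $\zeta$ and heights as $\zeta^{-\beta}$, so $A_n$ has degree
$n$. By (\ref{degree}), and (\ref{key}) with $k=1$,
\begin{equation}\label{mean}
a_nE[\sigma_n]=N(e^{-\zeta}A_n)=a_{n+\beta}\int_0^\infty b_1(t)\,\dd t
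=a_1a_{n+\beta}.
\end{equation}
For $n=1$ this is infinite by (\ref{ap}), so $\sigma_1=\infty$ a.s.\ by (F2). For
$n\geq2$ it is finite. Hence $\sigma_n<\sigma_1$, which means that
$\tau_n<H_{U_1}$. The first assertion follows by symmetry.

So $\ell_i(\tau_n)>0$ for all $i\leq n$, and up to time $\tau_n$ these $n$
integers share the same clock in (F1). Therefore $\Pi_n^0$ makes its first jump
at time $\sigma_n$, to the state $\Pi_n(\tau_n)$. For a Markov chain, the
probability that the first jump leads to a given state is the corresponding rate
times the mean holding time. Thus $P(\Pi_n(\tau_n)=\pi)=\kappa(\pi)E[\sigma_n]$,
and (\ref{rate}) follows from (\ref{mean}) and (\ref{ap}).
\end{proof}

\subsection{Product form of the splitting rates}

\begin{lmm}\label{L:product}
There are finite constants $w_k$, $k\geq2$, such that for all $n$ and $\pi$,
\begin{equation}\label{product}
a_n\,P(\Pi_n(\tau_n)=\pi)=w_k\prod_{r=1}^ka_{n_r}.
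\end{equation}
\end{lmm}

\begin{proof}
Say that $u\in(0,\zeta)^n$ \emph{displays $\pi$ at level $t$} if all the $u_i$
lie in $\{H>t\}$ and the components of this set group the indices according to
$\pi$. The Lebesgue measure of the set of such $u$ is
\[
Q_t(H)=p_\pi\big((\zeta(H^{t,j}))_j\big).
\]
Let $V(H)$ be the Lebesgue measure of the set of $u$ that display $\pi$ at level
$m(u)$. Define $V_\eps(H)$ in the same way, with the level
$\eps\lceil m(u)/\eps\rceil$ in place of $m(u)$.

By Lemma~\ref{L:rates} and scaling, for $N$-a.e.\ $H$, almost every $u$ satisfies
$H_{u_i}>m(u)$ for all $i$. By (R), such a $u$ displays the same partition at
$m(u)$ and at all slightly higher levels. Hence $V_\eps\to V$ a.e.\ as
$\eps\to0$, and $V_\eps\leq\zeta^n$. Since $V$ has degree $n$, dominated
convergence and (\ref{degree}) give
\begin{equation}\label{limit}
\lim_{\eps\to0}N(e^{-\zeta}V_\eps)=N(e^{-\zeta}V)=a_n\,P(\Pi_n(\tau_n)=\pi).
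\end{equation}

A point $u$ is counted in $V_\eps$ exactly when, for some integer $q\geq0$, its
coordinates lie in a single excursion above level $q\eps$ and it displays $\pi$
at level $(q+1)\eps$. This $q$ is unique because $k\geq2$. Therefore
\[
V_\eps(H)=Q_\eps(H)+\sum_{q\geq1}\sum_jQ_\eps(H^{q\eps,j}).
\]
Apply (\ref{key}) first with one factor at the levels $q\eps$, and then with $k$
factors at level $\eps$:
\[
N(e^{-\zeta}V_\eps)=\Big(1+\sum_{q\geq1}b_1(q\eps)\Big)N(e^{-\zeta}Q_\eps)
=\Big(1+\sum_{q\geq1}b_1(q\eps)\Big)b_k(\eps)\prod_{r=1}^ka_{n_r}.
\]
The coefficient of $\prod_ra_{n_r}$ depends only on $k$ and $\eps$. By
(\ref{limit}) it has a finite limit $w_k$, and (\ref{product}) holds.
\end{proof}

\subsection{Dislocation measure}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemmas~\ref{L:rates} and~\ref{L:product},
\begin{equation}\label{gibbs}
\kappa(\pi)=\frac{\alpha\,w_k}{c_\alpha\Gamma(n-1)}\prod_{r=1}^ka_{n_r}.
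\end{equation}
Since $\kappa$ is a measure, $\kappa(\pi)$ is the sum of the $\kappa(\pi')$ over
the $k+1$ partitions $\pi'$ of $[n+1]$ that extend $\pi$. Placing $n+1$ in the
$r$-th block multiplies the product in (\ref{gibbs}) by $n_r-1/\alpha$. Making it
a singleton multiplies the product by $a_1=1/\alpha$ and replaces $w_k$ by
$w_{k+1}$. In both cases $\Gamma(n-1)$ becomes $\Gamma(n)$. Hence
\[
(n-1)w_k=\Big(n-\frac k\alpha\Big)w_k+\frac{w_{k+1}}{\alpha},
\qquad\text{that is,}\qquad w_{k+1}=(k-\alpha)w_k .
\]
For $n=2$ the probability in (\ref{product}) is $1$, so
$w_2=a_2/a_1^2=\alpha-1$. It follows that
$w_k=(\alpha-1)\Gamma(k-\alpha)/\Gamma(2-\alpha)=c_\alpha D_\alpha\Gamma(k-\alpha)$,
and
\begin{equation}\label{kappa}
\kappa(\pi)=D_\alpha\,\frac{\alpha\,\Gamma(k-\alpha)}{\Gamma(n-1)}
\prod_{r=1}^ka_{n_r}.
\end{equation}

To recognize $\nu_\alpha$ in this formula, we evaluate in two ways the integral
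\[
J=\int_0^\infty\frac{\dd x}{x^{1+\alpha}}\,
E\big[e^{-T_x}p_\pi(\Delta T_{[0,x]})\big].
\]
By (\ref{mecke}), the expectation equals $x^ke^{-x}\prod_ra_{n_r}$, so
$J=\Gamma(k-\alpha)\prod_ra_{n_r}$. On the other hand, $\Delta T_{[0,x]}$ is
distributed as $x^\alpha\Delta T_{[0,1]}$, and $p_\pi$ is homogeneous of degree
$n$. The substitution $y=x^\alpha T_1$ gives
\[
J=E\left[p_\pi\Big(\frac{\Delta T_{[0,1]}}{T_1}\Big)\,\frac{T_1}{\alpha}
\int_0^\infty y^{n-2}e^{-y}\,\dd y\right]
=\frac{\Gamma(n-1)}{\alpha}\,\nu_\alpha(p_\pi).
\]
Compare with (\ref{kappa}). As $\nu_\alpha$ is carried by
$\{\sum_is_i=1,\ s_1<1\}$, we obtain
\[
\kappa(\pi)=D_\alpha\nu_\alpha(p_\pi)
=\int_SD_\alpha\nu_\alpha(\dd\bs)\,\kappa_{\bs}(\pi).
\]
The case $n=2$ shows that $\nu_\alpha$ integrates $1-\sum_is_i^2\geq1-s_1$, so
$D_\alpha\nu_\alpha$ is a dislocation measure. The cylinder sets attached to the
various $\pi$ have finite measure and are pairwise nested or disjoint. They cover
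the set of partitions of $\N$ other than $\{\N\}$ and generate its
$\sigma$-field. Hence $\kappa=\int_SD_\alpha\nu_\alpha(\dd\bs)\,\kappa_{\bs}$, and
the uniqueness in (F3) yields $c=0$ and $\nu=D_\alpha\nu_\alpha$.
\end{proof}

\noindent{\bf Remark.}
The argument up to the recursion applies unchanged when $\alpha=2$, in which
case $H$ is $\sqrt2$ times the normalized Brownian excursion. It gives $w_2=1$
and $w_k=0$ for $k\geq3$. For $k=2$, formula (\ref{gibbs}) becomes
$\kappa(\pi)=B(n_1-\frac12,n_2-\frac12)/\Gamma(\frac12)$, where $B$ is the beta
function. These are the rates of the conservative binary dislocation measure with
\[
\nu(s_1\in\dd x)=\frac{\dd x}{\Gamma(\frac12)\,(x(1-x))^{3/2}},
\qquad\tfrac12\leq x<1,
\]
which is the measure found in \cite[Section 4]{Ber02}, adjusted for the factor
$\sqrt2$ in the heights.

\end{document}
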